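\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathsf{val}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\comb}{\mathsf{comb}}
\newcommand{\Bern}{\mathsf{Bern}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\maxF}{\textsf{Max-CSP}(\cF)}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vu}{\mathbf{u}}
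\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{A short proof of the sketching dichotomy for all finite CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite family $\cF$ of $k$-ary predicates over $[q]$ defines the problem
$\maxF$. Its $(\gamma,\beta)$-approximation version asks whether some
assignment satisfies a $\gamma$ fraction of the constraints or none satisfies
more than a $\beta$ fraction. Chou, Golovnev, Sudan and Velusamy proved a
decidable dichotomy for these problems. Either a linear sketch of $O(\log^3 n)$
bits solves the problem, or sketches need $\Omega(\sqrt n)$ bits even after the
gap is narrowed by any $\eps>0$.

We give a short proof of the full theorem, including its perfect completeness
clause. The lower bound compares a distribution on constraints directly with the
product of its marginals, and follows the sketch one constraint at a time. It
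uses Khintchine's inequality and the chain rule for relative entropy. It needs
no communication games, no polarization and no reduction to the Boolean case.
The algorithm needs only the standard $\ell_1$ sketch, which also lowers its
space to $O(\log n)$ bits.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the theorem of Chou, Golovnev, Sudan and
Velusamy~\cite{CGSV24} that determines how well small sketches can approximate
constraint satisfaction problems (CSPs). We recall the setting and the earlier
work, and then state the theorem and outline the argument.

\subsection{CSPs}

Fix $q$, $k$ and a family $\cF\subseteq\{f:[q]^k\to\{0,1\}\}$. A
\emph{constraint} applies some $f\in\cF$ to an ordered tuple of $k$ distinct
variables, chosen from $n$ variables with values in $[q]$. An \emph{instance}
$\Psi$ is a nonempty list of at most $\poly(n)$ constraints, in which
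repetitions serve as weights. We write $\val_\Psi(\vb)$ for the fraction of the
list that an assignment $\vb$ satisfies, and $\val_\Psi=\max_\vb\val_\Psi(\vb)$.
An algorithm solves $(\gamma,\beta)$-$\maxF$ if, with probability at least
$2/3$, it accepts when $\val_\Psi\ge\gamma$ and rejects when
$\val_\Psi\le\beta$.

\subsection{Sketching algorithms}

A streaming algorithm reads the list once and keeps a short memory state. It is
a \emph{sketching} algorithm if its state on a concatenation of two lists can be
recovered from its states on the two lists separately
(Definition~\ref{def:sketch}).

\subsection{Past work}

Kapralov, Khanna and Sudan~\cite{KKS15} proved an $\Omega(\sqrt n)$ streaming
lower bound for \textsf{Max-CUT}, adapting the Fourier analysis of Boolean
Hidden Matching in~\cite{GKKRW08}. Algorithms that estimate the total ``bias''
of the variables were introduced in~\cite{GVV17} and shown to be optimal for
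Boolean $2$-CSPs in~\cite{CGV20}. The dichotomy was proved first for Boolean
predicates on literals~\cite{CGSV21} and then in general~\cite{CGSV24}.

More recent work derives multi-pass and linear-space streaming lower bounds from
integrality gaps of the basic LP~\cite{FMW26a,FMW26b,STV26}. These bounds
concern a different threshold and do not imply the dichotomy. For
\textsf{Max-DICUT}, the LP ratio is $1/2$, while the best ratio for
$o(\sqrt n)$-space sketches is $4/9$. We know of no earlier proof of the
general dichotomy other than the original one.

\subsection{Results}

We prove the main theorem of~\cite{CGSV24}, with $O(\log n)$ in place of their
$O(\log^3 n)$.

\begin{theorem}[Succinct version]\label{thm:succinct}
Given $q,k,\cF$ and $0\le\beta<\gamma\le1$, one of the following holds.
\begin{enumerate}
\item A linear sketch of $O(\log n)$ bits solves $(\gamma,\beta)$-$\maxF$.
\item For all $\eps>0$, sketching algorithms for
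$(\gamma-\eps,\beta+\eps)$-$\maxF$ need $\Omega(\sqrt n)$ bits.
\end{enumerate}
Which case holds can be decided in polynomial space from $\cF$, $\gamma$ and
$\beta$.
\end{theorem}

The detailed version, Theorem~\ref{thm:main}, has the same explicit criterion
and the same perfect completeness clause as the original. We do not reprove the
separate results of~\cite{CGSV24} on exact computation and on general streaming
algorithms.

\subsection{Contrast with the original proof}

Both proofs reduce the lower bound to showing that a sketch cannot distinguish
instances built from two distributions $\cD_Y,\cD_N$ with equal marginals.
In~\cite{CGSV24} this takes four sections. A Fourier-analytic bound is proved
for a Boolean communication game with advice. Several reductions extend it to
$q$-ary distributions that differ by one ``polarization'' step. A recursive
procedure, with a delicate termination proof, connects any two distributions
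with equal marginals by boundedly many steps. Further reductions handle families
of predicates and many players.

We replace this chain by one hybrid argument (Lemma~\ref{lem:hybrid}) and one
estimate (Lemma~\ref{lem:detect}), which treat all alphabets, arities and
marginals at once. For the algorithm, \cite{CGSV24} specialize a general
cascaded-norm theorem of~\cite{AKO11}. We use the ordinary $\ell_1$ sketch
instead.

The convex set criterion, the analysis of the bias (Lemma~\ref{lem:bias}) and
the decidability argument are those of~\cite{CGSV24}. They are short already,
and we include their proofs for completeness.

\subsection{Overview of our analysis}

\paragraph{Bias-based algorithms.}
In the easy case, the problem is decided by a sum $\sum_v\varphi(d_v)$, where
$d_v$ is a vector of degrees of the variable $v$ and has constant dimension. We
approximate $\varphi$ by a \emph{signed} combination of functions
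$|\langle\theta,d\rangle|$. The sum then becomes a combination of constantly
many $\ell_1$ norms.

\paragraph{Lower bounds.}
It is natural to compare both $\cD_Y$ and $\cD_N$ with the product $\cD_0$ of
their marginals. The obstacle is that instances built from $\cD_0$ still depend
on the planted assignment, since the degree of a variable reveals something
about its value. Thus $\cD_0$ is not pure noise.

We move this dependence into a preliminary choice of variables. The stream has a
constant number of blocks. Each block first selects $k$ pools of variables, so
that the planted values in pool $i$ are independent samples from the $i$th
marginal. A random renaming of the variables makes the names in the pools
independent of these values. Once the pools are fixed, a $\cD_0$-block
\emph{is} pure noise: it consists of uniformly random tuples from the pools. A
$\cD_Y$- or $\cD_N$-block differs from it by a density with no part of degree
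one. A memory of $s$ bits has squared correlation only $O(s^2/n^2)$ with such a
density at a random tuple. Hence each constraint adds $O(s^2/n^2)$ to the
relative entropy between the two memory states, and a block adds $O(s^2/n)$. The
sketching property lets us store all other blocks in the initial memory.

\paragraph{Sources of the ideas.}
Hybrids over blocks, and planting by discarding constraints, follow
\cite{KKS15,CGSV24}. Hidden shifts appear in \cite{CGSV24,FMW26a}, and
$k$-partite planted blocks in~\cite{FMW26a}. Tracking relative entropy through a
bounded memory is a known method, used for example by Jaeger and
Tessaro~\cite{JT19}. Bun, Doriguello, Kallaugher and Voronova~\cite{BDKV26}
combine the chain rule with level-$d$ inequalities in a one-way communication
problem. Lemma~\ref{lem:level} is a variant of the level-$2$ inequality
(see~\cite{KKL88} and \cite[Chapter~9]{OD14}), proved by the usual moment
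argument. Lemma~\ref{lem:ridge} is the classical density of ridge
functions~\cite{Pin99}. Our contribution is the construction of
Section~\ref{sec:streams}, which lets these tools handle arbitrary marginals,
together with the reduction of the algorithm to $\ell_1$.

\subsection{Structure of the rest of the paper}

Section~\ref{sec:prelim} lists the standard tools. Section~\ref{sec:results}
states the detailed theorem and proves decidability. Section~\ref{sec:alg} gives
the algorithm. Section~\ref{sec:lb} proves the lower bound from
Lemma~\ref{lem:detect}, and Section~\ref{sec:detect} proves that lemma.

\section{Preliminaries}\label{sec:prelim}

We assume $q\ge2$, as the case $q=1$ is trivial. Addition in $[q]$ is modulo
$q$. The set of distributions on a finite set $\Omega$ is $\Delta(\Omega)$.
Hidden constants may depend on $q,k,\cF,\gamma,\beta,\eps$, but not on $n$.

\subsection{Sketching algorithms}

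\begin{definition}[Sketching algorithm]\label{def:sketch}
A deterministic $s$-bit sketching algorithm has a map $\sk$ from lists of
constraints to $\{0,1\}^s$, and a map $\comb$ such that
\[
\sk(\Psi\circ\Phi)=\comb(\sk(\Psi),\sk(\Phi))
\]
for all lists $\Psi,\Phi$, where $\circ$ is concatenation. Its answer on $\Psi$
is a function of $\sk(\Psi)$. A \emph{non-uniform randomized} sketching
algorithm is a distribution over deterministic ones. A \emph{uniform} one must
also store any random bits that it reuses. A sketch is \emph{linear} if it is a
linear function of the vector of multiplicities of the constraints.
\end{definition}

\begin{theorem}[$\ell_1$ sketch~\cite{Ind06,KNW10}]\label{thm:l1}
Fix $\delta,\eta>0$. Let $x\in\Z^n$ be given by $\poly(n)$ updates, each adding
an integer of absolute value $O(1)$ to one coordinate. There is a uniform
randomized linear sketch of $O(\log n)$ bits that estimates $\|x\|_1$ within a
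factor $1\pm\delta$ with probability at least $1-\eta$.
\end{theorem}

\subsection{Probabilistic notions and tools}

For random variables $X,X'$ we write $\TV(X,X')$ and $\KL(X\|X')$ for the total
variation distance and the relative entropy of their laws. We use the chain rule
and the data processing inequality for $\KL$, and the bounds
\begin{equation}\label{eq:kl}
\TV(X,X')\le\sqrt{\KL(X\|X')/2},\qquad
\KL(\Bern(x)\,\|\,\Bern(\rho))\le\frac{(x-\rho)^2}{\rho(1-\rho)} .
\end{equation}
Hoeffding's inequality says that an average of $m$ independent
$\{0,1\}$-valued variables deviates from its mean by more than $\eta$ with
probability at most $2e^{-2\eta^2m}$.

Let $\|X\|_p=(\E|X|^p)^{1/p}$. Khintchine's inequality says that if
$\xi_1,\dots,\xi_L\in[-1,1]$ are independent with mean zero and $p\ge2$ is even,
then
\begin{equation}\label{eq:khintchine}
\Big\|\sum_u c_u\xi_u\Big\|_p^2\le p\sum_u c_u^2
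\qquad\text{for all }c\in\R^L .
\end{equation}
(Rounding each $\xi_u$ independently to a sign with mean $\xi_u$ can only
increase the left side, by Jensen's inequality. The moments of a uniform sign
are at most those of a standard Gaussian, whose $p$th moment is
$(p-1)!!\le p^{p/2}$.)

\subsection{Quantified theory of the reals}

\begin{theorem}[\cite{Ren92}; see also~\cite{BPR06}]\label{thm:reals}
Consider first-order sentences over $\R$ with a fixed number of quantifier
blocks, whose atoms are polynomial inequalities with rational coefficients.
Their truth can be decided in space polynomial in the length of the sentence and
the degrees of the polynomials.
\end{theorem}

\section{Results}\label{sec:results}

\subsection{The convex set framework}

The following definitions are from~\cite{CGSV24}. The \emph{marginal vector}
$\mu(\cD)$ of $\cD\in\Delta(\cF\times[q]^k)$ has entries
\[
\mu(\cD)_{f,i,\sigma}=\sum_{\va:\,a_i=\sigma}\cD(f,\va)
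\qquad(f\in\cF,\ i\in[k],\ \sigma\in[q]).
\]

\begin{definition}[YES and NO distributions]\label{def:sets}
Let $S^Y_\gamma$ be the set of $\cD$ with $\E_{(f,\va)\sim\cD}[f(\va)]\ge\gamma$.
Let $S^N_\beta$ be the set of $\cD$ such that
\begin{equation}\label{eq:no}
\E_{(f,\va)\sim\cD}\ \E_{\mathbf c\sim\cP_{a_1}\times\dots\times\cP_{a_k}}
[f(\mathbf c)]\le\beta
\qquad\text{for all }\cP_1,\dots,\cP_q\in\Delta([q]).
\end{equation}
Put $K^Y_\gamma=\mu(S^Y_\gamma)$ and $K^N_\beta=\mu(S^N_\beta)$.
\end{definition}

Each of $S^Y_\gamma$ and $S^N_\beta$ is cut out of a simplex by closed
half-spaces, and $\mu$ is linear. So $K^Y_\gamma$ and $K^N_\beta$ are compact
and convex.

\subsection{The dichotomy for sketching algorithms}

\begin{theorem}[Detailed version]\label{thm:main}
Let $\cF\subseteq\{f:[q]^k\to\{0,1\}\}$ and $0\le\beta<\gamma\le1$.
\begin{enumerate}
\item If $K^Y_\gamma\cap K^N_\beta=\emptyset$, then a uniform randomized linear
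sketch of $O(\log n)$ bits solves $(\gamma,\beta)$-$\maxF$. It also works on
streams of $\poly(n)$ insertions and deletions.
\item If $K^Y_\gamma\cap K^N_\beta\ne\emptyset$, then for all $\eps>0$,
non-uniform randomized sketching algorithms for
$(\gamma-\eps,\beta+\eps)$-$\maxF$ need $\Omega(\sqrt n)$ bits. When $\gamma=1$,
the same bound holds for $(1,\beta+\eps)$-$\maxF$.
\item Given the truth tables of $\cF$ and $\ell$-bit rationals $\gamma,\beta$,
one can decide whether $K^Y_\gamma\cap K^N_\beta=\emptyset$ in space
$\poly(|\cF|,q^k,\ell)$.
\end{enumerate}
\end{theorem}

This implies Theorem~\ref{thm:succinct}. Parts 1 and 2 are proved in
Sections~\ref{sec:alg} and~\ref{sec:lb}.

\subsection{Decidability of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 3]
The two sets meet exactly when there exist distributions $\cD_Y,\cD_N$ with
$\mu(\cD_Y)=\mu(\cD_N)$ and $\E_{\cD_Y}[f(\va)]\ge\gamma$, such that $\cD_N$
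satisfies the inequality in~\eqref{eq:no} for all distributions
$\cP_1,\dots,\cP_q$. This is an $\exists\forall$ sentence in $2|\cF|q^k+q^2$
real variables. Its only nonlinear atom has degree at most $k+1$ and
$O(|\cF|q^{2k})$ monomials. Apply Theorem~\ref{thm:reals}.
\end{proof}

\section{A Sketching Algorithm for \texorpdfstring{$\maxF$}{Max-CSP(F)}}
\label{sec:alg}

Suppose $K^Y_\gamma\cap K^N_\beta=\emptyset$. By compactness and convexity there
are a vector $\lambda$ and rationals $\tau_N<\tau_Y$ such that
$\langle\lambda,\cdot\rangle\ge\tau_Y$ on $K^Y_\gamma$ and
$\langle\lambda,\cdot\rangle\le\tau_N$ on $K^N_\beta$. (If either set is empty,
take $\lambda=0$.)

Let $\Psi$ have $W$ constraints. For a variable $v$, let $d_v(f,i)$ count the
constraints that have predicate $f$ and have $v$ in position $i$. Then
$\sum_v\|d_v\|_1=kW$. The \emph{bias} of $\Psi$ is
\[
B(\Psi)=\frac1W\sum_v\varphi(d_v),\qquad\text{where}\quad
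\varphi(d)=\max_{\sigma\in[q]}\sum_{f,i}\lambda_{f,i,\sigma}\,d(f,i).
\]

\begin{lemma}[\cite{CGSV24}]\label{lem:bias}
If $\val_\Psi\ge\gamma$ then $B(\Psi)\ge\tau_Y$. If $\val_\Psi\le\beta$ then
$B(\Psi)\le\tau_N$.
\end{lemma}

\begin{proof}
For an assignment $\vb$, let $\cD_\vb$ be the law of
$(f,(b_{v_1},\dots,b_{v_k}))$ for a uniformly random constraint
$f(v_1,\dots,v_k)$ of $\Psi$. Then
$\mu(\cD_\vb)_{f,i,\sigma}=\frac1W\sum_{v:b_v=\sigma}d_v(f,i)$. Maximizing over
each $b_v$ separately gives
$B(\Psi)=\max_\vb\langle\lambda,\mu(\cD_\vb)\rangle$.

If $\val_\Psi(\vb)\ge\gamma$, then $\cD_\vb\in S^Y_\gamma$, which proves the
first claim. Now let $\val_\Psi\le\beta$, and take any $\vb$ and
$\cP_1,\dots,\cP_q$. Give each variable $v$ an independent value drawn from
$\cP_{b_v}$. The variables of a constraint are distinct, so the expected value
of this assignment is the left side of~\eqref{eq:no} for $\cD_\vb$. Hence
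$\cD_\vb\in S^N_\beta$ for every $\vb$, which proves the second claim.
\end{proof}

\begin{lemma}\label{lem:ridge}
For every $\delta>0$ there are rationals $c_1,\dots,c_J$ and integer vectors
$\theta_1,\dots,\theta_J$ such that every nonnegative $d\in\R^{\cF\times[k]}$
satisfies
\[
\Big|\varphi(d)-\sum_{j=1}^J c_j\,|\langle\theta_j,d\rangle|\Big|
\le\delta\|d\|_1 .
\]
\end{lemma}

\begin{proof}
By homogeneity we may restrict $d$ to the simplex $\|d\|_1=1$. The functions
$e^{\langle\theta,d\rangle}$, for real vectors $\theta$, span an algebra that
contains the constants and separates points. By the Stone--Weierstrass theorem,
their linear combinations approximate $\varphi$ uniformly. On a bounded
interval, $e^t$ is uniformly approximated by continuous piecewise linear
functions, and these are linear combinations of functions $|t-t_0|$. On the
simplex,
$|\langle\theta,d\rangle-t_0|=|\langle\theta-t_0\mathbf 1,d\rangle|$. This gives
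the approximation with real $c_j$ and $\theta_j$. Perturb them to rationals and
move the denominators of $\theta_j$ into $c_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 1]
Apply Lemma~\ref{lem:ridge} with $\delta=(\tau_Y-\tau_N)/(5k)$, and let
$x^{(j)}=(\langle\theta_j,d_v\rangle)_{v}\in\Z^n$. Summing over $v$ gives
\[
\Big|B(\Psi)-\frac1W\sum_j c_j\|x^{(j)}\|_1\Big|\le k\delta .
\]
Each $x^{(j)}$ is a linear function of the instance, and inserting or deleting a
constraint changes $k$ of its coordinates by $O(1)$. The algorithm keeps a
counter for $W$ and an $\ell_1$ sketch of each $x^{(j)}$, with failure
probability $1/(3J)$ and relative error
$\delta/(1+\sum_j|c_j|\|\theta_j\|_\infty)$. This takes $O(\log n)$ bits.

Since $\|x^{(j)}\|_1\le kW\|\theta_j\|_\infty$, with probability at least $2/3$
the sketches yield an estimate of $B(\Psi)$ with error at most
$2k\delta<(\tau_Y-\tau_N)/2$. The algorithm accepts if the estimate exceeds
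$(\tau_Y+\tau_N)/2$. It is correct by Lemma~\ref{lem:bias}.
\end{proof}

\section{The Sketching Space Lower Bound for
\texorpdfstring{$\maxF$}{Max-CSP(F)}}\label{sec:lb}

We first state a lemma about detection with bounded memory. We then define the
hard streams, compute their values, and use the lemma to show that a small
sketch cannot tell them apart.

\subsection{The detection problem}

Let $\nu=\nu_1\times\dots\times\nu_k$ be a product distribution on $[q]^k$, and
let $\rho\in(0,1)$. A function $h$ from the support of $\nu$ to $[0,1]$ is
\emph{$\rho$-balanced} if $\E_{\va\sim\nu}[h(\va)\mid a_i]=\rho$ for every
$i\in[k]$.

\begin{definition}[Trials and detectors]\label{def:detector}
Draw independent \emph{labels} $y_{i,u}\sim\nu_i$ for $i\in[k]$ and $u\in[L]$.
For $\vu\in[L]^k$ write $\vy_\vu=(y_{1,u_1},\dots,y_{k,u_k})$. An
\emph{$h$-trial} is a pair $(\vu,\chi)$, where $\vu\in[L]^k$ is uniform and the
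bit $\chi$ is $1$ with probability $h(\vy_\vu)$.

An \emph{$s$-bit detector} consists of an update map $\Gamma$ and an initial
state $M_0\in\{0,1\}^s$, which may have any joint distribution with $\vy$. Its
state after $j$ trials is $M_j=\Gamma(M_{j-1},\vu_j,\chi_j)\in\{0,1\}^s$. Each
trial uses fresh randomness, independent of $(\vy,M_0)$.
\end{definition}

\begin{lemma}[Detection lemma]\label{lem:detect}
Let $h$ be $\rho$-balanced and $s\ge1$. Let $M_m$ be the state of an $s$-bit
detector after $m$ $h$-trials. Let $M'_m$ be its state after $m$ trials in which
$h$ is replaced by the constant $\rho$. Then
\[
\TV(M_m,M'_m)\le C\,\frac{s\sqrt m}{L},
\]
where $C$ depends only on $\nu$ and $h$.
\end{lemma}

The proof is in Section~\ref{sec:detect}.

\subsection{The hard streams}\label{sec:streams}

Fix $\cD_Y\in S^Y_\gamma$ and $\cD_N\in S^N_\beta$ with the same marginal vector
$\mu$. They give each predicate $f$ the same probability $\omega(f)$. If
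$\omega(f)>0$, they also give $a_i$ the same conditional law
$\nu_{f,i}(\sigma)=\mu_{f,i,\sigma}/\omega(f)$. We ignore predicates with
$\omega(f)=0$, and define
\[
\cD_0(f,\va)=\omega(f)\prod_{i=1}^k\nu_{f,i}(a_i).
\]
The support of $\cD_0$ contains those of $\cD_Y$ and $\cD_N$. Let $\rho$ be half
the smallest nonzero value of $\cD_0$. For $\cD\in\{\cD_Y,\cD_N,\cD_0\}$ define,
on the support of $\cD_0$,
\[
h_{\cD,f}(\va)=\rho\,\frac{\cD(f,\va)}{\cD_0(f,\va)}\in[0,1].
\]
Note that $h_{\cD_0,f}$ is the constant $\rho$. Each $h_{\cD,f}$ is
$\rho$-balanced for $\nu_{f,1}\times\dots\times\nu_{f,k}$, because
\begin{equation}\label{eq:balanced}
\E[h_{\cD,f}(\va)\mid a_i=\sigma]
=\rho\sum_{\va:\,a_i=\sigma}\frac{\cD(f,\va)}{\omega(f)\,\nu_{f,i}(\sigma)}
=\rho .
\end{equation}

Let $L=\lfloor n/(qk)\rfloor$. We use $qkL$ of the variables and name them
$(v,\sigma)\in[kL]\times[q]$. The $q$ variables with a given $v$ form a
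\emph{cloud}. The planted value of $(v,\sigma)$ is $\sigma$.

\begin{definition}[Blocks and streams]\label{def:block}
A \emph{$\cD$-block} is a list of constraints generated in two steps.
\begin{enumerate}
\item \emph{Setup.} Draw $f\sim\omega$ and a uniformly random bijection
$\pi:[k]\times[L]\to[kL]$. Then draw independent labels $y_{i,u}\sim\nu_{f,i}$.
\item \emph{Trials.} Run $L$ independent $h_{\cD,f}$-trials. A trial
$(\vu,\chi)$ emits nothing if $\chi=0$. If $\chi=1$, it emits the constraint
\[
f\big((\pi(1,u_1),y_{1,u_1}),\dots,(\pi(k,u_k),y_{k,u_k})\big).
\]
\end{enumerate}
The stream $\Psi_\cD$ is a concatenation of $T$ independent $\cD$-blocks, for a
constant $T$ chosen below. To \emph{mask} a stream, draw one independent uniform
$r\in[q]^{kL}$ and rename $(v,\sigma)$ as $(v,\sigma+r_v)$ throughout. The
masked version of $\Psi_\cD$ is $\widetilde\Psi_\cD$.
\end{definition}

Every constraint uses $k$ distinct clouds, and there are at most $TL=O(n)$
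constraints. Masking permutes the variables, so $\widetilde\Psi_\cD$ and
$\Psi_\cD$ have the same value.

\subsection{CSP value of the hard streams}

\begin{lemma}\label{lem:value}
For every $\eps\in(0,1)$ there is a constant $T$ such that the following hold
for all large $L$.
\begin{enumerate}
\item With probability at least $0.9$, $\Psi_{\cD_Y}$ is nonempty and has value
at least $\gamma-\eps$. If $\gamma=1$, its value is $1$ whenever it is nonempty.
\item With probability at least $0.9$, $\Psi_{\cD_N}$ is nonempty and has value
at most $\beta+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD\in\{\cD_Y,\cD_N\}$. Define the \emph{ideal constraint} to be
$f((v_1,a_1),\dots,(v_k,a_k))$, where $(f,\va)\sim\cD$ and $(v_1,\dots,v_k)$ is
an independent uniform tuple of distinct clouds. Let $w$ be its law, and let
$V(\vb)$ be the probability that an assignment $\vb$ satisfies it. We show that
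$\val_{\Psi_\cD}(\vb)$ is close to $V(\vb)$ for all $\vb$ at once. Put
$\eta=\rho\eps/16$.

\emph{Averaging over the setups.}
Let $w_t(c)$ be the probability, given the setup of block $t$, that one trial of
this block emits the constraint $c$. At most one $\vu$ can produce $c$, so
$0\le w_t(c)\le L^{-k}$. In any trial the clouds $\pi(i,u_i)$ form a uniform
tuple of distinct clouds, independent of $(f,\vy_\vu)\sim\cD_0$. The trial emits
its constraint with probability $\rho\cD/\cD_0$, evaluated at $(f,\vy_\vu)$.
Hence $\E w_t=\rho w$.

Let $\bar w=\frac1T\sum_t w_t$. The setups are independent, so $\bar w(c)$ has
standard deviation at most $L^{-k}/\sqrt T$. There are at most $|\cF|(qkL)^k$
constraints $c$, and therefore
\[
\E\|\bar w-\rho w\|_1\le|\cF|(qk)^k/\sqrt T .
\]
For a large constant $T$, Markov's inequality gives
$\|\bar w-\rho w\|_1\le\eta$ with probability at least $0.95$.

\emph{Averaging over the trials.}
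Given the setups, the $TL$ trials are independent. For a set $A$ of constraints,
let $X(A)$ be the fraction of trials that emit a member of $A$. Its conditional
mean is $\bar w(A)$. Consider the set $A_*$ of all constraints and, for each of
the $q^{qkL}$ assignments $\vb$, the set $A_\vb$ of constraints that $\vb$
satisfies. By Hoeffding's inequality, $|X(A)-\bar w(A)|\le\eta$ for all these
sets, except with probability $2(q^{qkL}+1)e^{-2\eta^2TL}$. This is below $0.05$
for a large constant $T$.

So with probability at least $0.9$ we have $|X(A_*)-\rho|\le2\eta$ and
$|X(A_\vb)-\rho V(\vb)|\le2\eta$ for all $\vb$. In that case
$X(A_*)\ge\rho/2$, and for all $\vb$,
\[
|\val_{\Psi_\cD}(\vb)-V(\vb)|
=\frac{|X(A_\vb)-V(\vb)X(A_*)|}{X(A_*)}\le\frac{8\eta}{\rho}=\frac\eps2 .
\]

\emph{The YES case.}
The planted assignment has $V=\E_{\cD_Y}[f(\va)]\ge\gamma$. If $\gamma=1$, it
satisfies every emitted constraint, since emission requires
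$\cD_Y(f,\vy_\vu)>0$.

\emph{The NO case.}
Given $\vb$, let $\cP_\sigma$ be the law of $b_{v,\sigma}$ for a uniform cloud
$v$. If $v_1,\dots,v_k$ were independent, $V(\vb)$ would equal the left side
of~\eqref{eq:no} for $\cD_N$. Independent clouds are distinct except with
probability at most $k/L$. So $V(\vb)\le\beta+k/L\le\beta+\eps/2$ for large $L$.
\end{proof}

\subsection{Indistinguishability of the hard streams}

\begin{lemma}\label{lem:hybrid}
For every deterministic $s$-bit sketch with $s\ge1$ and each
$\cD\in\{\cD_Y,\cD_N\}$,
\[
\TV\big(\sk(\widetilde\Psi_\cD),\sk(\widetilde\Psi_{\cD_0})\big)
=O\big(Ts/\sqrt L\big).
\]
\end{lemma}

\begin{proof}
Let $H_t$ be the masked stream made of $t$ independent $\cD$-blocks followed by
$T-t$ independent $\cD_0$-blocks. It suffices to show that
$\TV(\sk(H_t),\sk(H_{t-1}))=O(s/\sqrt L)$ for each $t\in[T]$.

Generate $H_t$ and $H_{t-1}$ with the same mask $r$, the same blocks other than
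block $t$, and the same setup $(f,\pi,\vy)$ for block $t$. Let $\Phi_<$ and
$\Phi_>$ be the masked parts of the stream before and after block $t$. The two
streams differ only in the trials of block $t$, which use $h_{\cD,f}$ in $H_t$
and the constant $\rho$ in $H_{t-1}$.

Define the masked labels $z_{i,u}=y_{i,u}+r_{\pi(i,u)}$. Since $r$ is uniform
and $\pi$ is a bijection, $\vz$ is uniform and independent of $(f,\pi,\vy)$.
Condition on any value of $(f,\pi,\vz)$. Then the labels $y_{i,u}$ are still
independent with laws $\nu_{f,i}$. A trial $(\vu,1)$ contributes the masked
constraint
\[
c(\vu)=f\big((\pi(1,u_1),z_{1,u_1}),\dots,(\pi(k,u_k),z_{k,u_k})\big),
\]
which is now a fixed function of $\vu$.

Consider the $2s$-bit detector with initial state
$M_0=(\sk(\Phi_<),\sk(\Phi_>))$. On a trial $(\vu,1)$ it replaces the first half
$x$ of its state by $\comb(x,\sk(c(\vu)))$. On a trial $(\vu,0)$ it does
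nothing. The state $M_0$ is correlated with $\vy$ through $r$, as
Definition~\ref{def:detector} allows, and $(\vy,M_0)$ is independent of the
fresh randomness in the trials of block $t$. After these $L$ trials, applying
$\comb$ to the two halves of the state gives the sketch of the whole stream.

By~\eqref{eq:balanced} and Lemma~\ref{lem:detect} with $m=L$, the conditional
laws of $\sk(H_t)$ and $\sk(H_{t-1})$ are at distance $O(s/\sqrt L)$. The
constant depends only on $\cD$ and $f$, and there are finitely many $f$.
Averaging over $(f,\pi,\vz)$ completes the proof.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 2]
Take $T$ from Lemma~\ref{lem:value}. Suppose an $s$-bit randomized sketching
algorithm solves $(\gamma-\eps,\beta+\eps)$-$\maxF$, or solves
$(1,\beta+\eps)$-$\maxF$ with $\gamma=1$. It accepts $\widetilde\Psi_{\cD_Y}$
with probability at least $0.9\cdot\frac23=0.6$, and it rejects
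$\widetilde\Psi_{\cD_N}$ with probability at least $0.6$. By averaging, some
deterministic $s$-bit sketch satisfies
$\TV(\sk(\widetilde\Psi_{\cD_Y}),\sk(\widetilde\Psi_{\cD_N}))\ge0.2$.
Lemma~\ref{lem:hybrid} and the triangle inequality through
$\widetilde\Psi_{\cD_0}$ bound this distance by $O(Ts/\sqrt L)$. Therefore
$s=\Omega(\sqrt L/T)=\Omega(\sqrt n)$.
\end{proof}

\begin{remark}
The sketching property goes beyond streaming in one place only: it lets the
detector hold $\sk(\Phi_>)$ before it reads block $t$. The argument therefore
does not settle whether the dichotomy extends to all streaming algorithms.
\end{remark}

\section{Hardness of Detection}\label{sec:detect}

It remains to prove Lemma~\ref{lem:detect}. We first bound how much a short
memory can know about products of two independent variables.

\subsection{A level-two inequality}

\begin{lemma}\label{lem:level}
Let $\xi_1,\dots,\xi_L,\zeta_1,\dots,\zeta_L\in[-1,1]$ be independent with mean
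zero. Let $G\in[-1,1]$ and $M\in\{0,1\}^s$, with $s\ge1$, be arbitrary random
variables on the same probability space. Then
\[
\E\sum_{u,v\in[L]}\big(\E[G\,\xi_u\zeta_v\mid M]\big)^2\le8s^2 .
\]
\end{lemma}

\begin{proof}
Let $p=2s$. Take a fixed matrix $B$ with Frobenius norm $\|B\|_F=1$, and put
$Z=\sum_{u,v}B_{uv}\xi_u\zeta_v$. Apply~\eqref{eq:khintchine} to $\xi$ with
$\zeta$ fixed, then the triangle inequality for $\|\cdot\|_{p/2}$, and
then~\eqref{eq:khintchine} to $\zeta$. This gives
\begin{equation}\label{eq:chaos}
\|Z\|_p^2
\le p\,\Big\|\sum_u\Big(\sum_vB_{uv}\zeta_v\Big)^2\Big\|_{p/2}
\le p\sum_u\Big\|\sum_vB_{uv}\zeta_v\Big\|_p^2\le p^2 .
\end{equation}

For each value $x$ of $M$, let $A^x$ be the matrix with entries
$\E[G\xi_u\zeta_v\mid M=x]$. Write $A^x=\|A^x\|_F\,B^x$ with $\|B^x\|_F=1$, and
let $Z_x=\sum_{u,v}B^x_{uv}\xi_u\zeta_v$. Then
\[
\|A^x\|_F^2=\langle A^x,B^x\rangle^2=\big(\E[GZ_x\mid M=x]\big)^2
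\le\E[Z_x^2\mid M=x].
\]
Average over $x$, and use $Z_M^p\le\sum_xZ_x^p$ and~\eqref{eq:chaos}:
\[
\E\|A^M\|_F^2\le\E Z_M^2\le\Big(\sum_x\E Z_x^p\Big)^{2/p}
\le(2^sp^p)^{2/p}=8s^2 . \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:detect}}

\paragraph{Step 1: A short memory says little about the next trial.}
We claim that every random variable $M\in\{0,1\}^s$, however it is correlated
with $\vy$, satisfies
\begin{equation}\label{eq:onestep}
\frac1{L^k}\sum_{\vu\in[L]^k}\E\Big[\big(\E[h(\vy_\vu)-\rho\mid M]\big)^2\Big]
\le C_0\,\frac{s^2}{L^2},
\end{equation}
where $C_0$ depends only on $\nu$ and $h$.

For each $i$, choose an orthogonal basis of $L^2(\nu_i)$ consisting of the
constant $1$ and mean-zero functions with values in $[-1,1]$. The products
$\phi_1(a_1)\cdots\phi_k(a_k)$ of basis functions form an orthogonal basis of
$L^2(\nu)$. Since $h$ is $\rho$-balanced, $h-\rho$ is orthogonal to every
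product with at most one nonconstant factor. So $h-\rho$ is a fixed linear
combination of products that each have at least two mean-zero factors.

The square root of the left side of~\eqref{eq:onestep} is a seminorm of
$h-\rho$. By the triangle inequality it suffices to prove the bound with
$h-\rho$ replaced by one such product. Say $\phi_1$ and $\phi_2$ have mean zero.
Fix $u_3,\dots,u_k$ and apply Lemma~\ref{lem:level} with
\[
\xi_u=\phi_1(y_{1,u}),\qquad \zeta_v=\phi_2(y_{2,v}),\qquad
G=\prod_{i\ge3}\phi_i(y_{i,u_i}).
\]
The average over $(u_1,u_2)$ is then at most $8s^2/L^2$. Averaging over
$u_3,\dots,u_k$ proves~\eqref{eq:onestep}.

\paragraph{Step 2: Adding up the trials.}
Let $(\vu_j,\chi_j)$ and $(\vu'_j,\chi'_j)$ be the $j$th trials of the two
experiments. In both, the tuple is uniform and independent of the labels and the
previous state. Given $M_{j-1}$ and $\vu_j=\vu$, the bit $\chi_j$ has mean
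$\E[h(\vy_\vu)\mid M_{j-1}]$. Given $M'_{j-1}$ and $\vu'_j$, the bit $\chi'_j$
has mean $\rho$. Data processing, the chain rule, \eqref{eq:kl}
and~\eqref{eq:onestep} give
\begin{align*}
\KL(M_j\|M'_j)
&\le\KL\big((M_{j-1},\vu_j,\chi_j)\,\big\|\,(M'_{j-1},\vu'_j,\chi'_j)\big)\\
&=\KL(M_{j-1}\|M'_{j-1})+\frac1{L^k}\sum_{\vu}
\E\Big[\KL\big(\Bern(\E[h(\vy_\vu)\mid M_{j-1}])\,\big\|\,\Bern(\rho)\big)\Big]\\
&\le\KL(M_{j-1}\|M'_{j-1})+\frac{C_0}{\rho(1-\rho)}\cdot\frac{s^2}{L^2}.
\end{align*}
The two initial states have the same law, so $\KL(M_m\|M'_m)=O(ms^2/L^2)$.
Pinsker's inequality, the first bound in~\eqref{eq:kl}, now gives
$\TV(M_m,M'_m)=O(s\sqrt m/L)$. \qed

\end{document}
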